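# A bisection proof of Bergman's theorem on homomorphisms from infinite direct products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman proved that if a surjection from a direct product of groups onto $B$ does not factor, modulo the centre, through finitely many ultraproducts, then $B$ contains two families of elements, indexed by the subsets of $\omega$, with prescribed commutation relations. We give a short proof from the definitions, by repeatedly bisecting the index set. It uses neither reduced products nor the ultrafilter theorem. We also derive Bergman's companion theorems, and show that over ZF his theorem is equivalent to countable choice.

## 1. The theorem and previous work

Let $G=\prod_{i\in I}G_i$ be a direct product of groups. For $S\subseteq I$, let $G_S$ be the subgroup of elements supported in $S$, and put $S^c=I\setminus S$. Then $G_SG_T=G_{S\cup T}$, and $G_S$ centralizes $G_{S^c}$.

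For an ultrafilter $\mathcal U$ on $I$, the ultraproduct $G/\mathcal U$ is the quotient of $G$ by the subgroup of elements whose support is not in $\mathcal U$. A homomorphism on $G$ *factors through finitely many ultraproducts* if it factors through a natural map $G\to G/\mathcal U_1\times\dots\times G/\mathcal U_k$ with $k\ge 0$. We write $\pi:B\to B/Z(B)$ for the quotient by the centre.

**Theorem 1** (Bergman [1, Theorem 2]). *Let $f:G\to B$ be a homomorphism such that $\pi f$ is surjective and does not factor through finitely many ultraproducts. Then there are elements $a_S,b_S\in B$, for $S\subseteq\omega$, such that:*

* **(a)** *the $a_S$ commute with one another, and so do the $b_S$;*
* **(b)** *if $S\cap T=\emptyset$, then $a_Sa_T=a_{S\cup T}$, $b_Sb_T=b_{S\cup T}$ and $a_Sb_T=b_Ta_S$;*
* **(c)** *if $|S\cap T|=1$, then $a_Sb_T\ne b_Ta_S$.*

In particular, $a_S$ commutes with $b_{\{n\}}$ exactly when $n\notin S$. So the $a_S$ are distinct modulo $Z(B)$, and $|B/Z(B)|\ge 2^{\aleph_0}$.

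**The surjectivity hypothesis.** The arXiv statement of [1, Theorem 2] omits surjectivity, although its proof uses it through [1, Lemma 1]. The statement is false without it. Take a linear functional $\mathbb F_2^\omega\to\mathbb F_2$ equal to $1$ on every unit vector, and follow it by an embedding in the centreless group $\mathrm{Sym}(3)$. This map does not factor through finitely many ultraproducts, since those kill all but finitely many unit vectors. Yet $\mathrm{Sym}(3)$ is finite. Theorem 1 is therefore the result that Bergman's argument establishes, at full strength. For an arbitrary $f$, it applies with $f(G)$ in place of $B$.

**Previous work.** The simplest earlier proof I know is Bergman's. With the results it imports from [2, Lemmas 2, 3 and 5], it has the following steps.

1. Associate to $\pi f$ a filter $\mathcal F$, and factor $\pi f$ through the reduced product $G/\mathcal F$.
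2. Use the ultrafilter theorem to write $\mathcal F$ as an intersection of ultrafilters.
3. If there are finitely many of these, separate them by a partition of $I$, and identify $G/\mathcal F$ with a product of ultraproducts.
4. If there are infinitely many, split the set of them repeatedly to obtain an infinite partition of $I$.
5. Find a noncommuting pair in each block, and glue the pairs together.

Nahlus and Yang [7] reprove factorization through one ultraproduct for centreless, directly indecomposable $B$. Corson [5] and Conner, Corson and Kent [4] study a different question from [1], namely which groups are images of ultraproducts.

**What is new.** We replace steps 1–4 by one observation: *failure to factor passes to one half of any bisection of the index set*. There is then no family of ultrafilters to construct, separate or split. Section 2 is the entire proof of Theorem 1, and it cites nothing.

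Repeated halving is a classical device, which Bergman applies to sets of ultrafilters in step 4. Observation (2) below is a case of Bergman and Nahlus's [3, Lemma 7], and is proved here in a few lines. The final gluing is Bergman's.

The remaining sections are supplements. Section 3 derives the other theorems of [1] on groups, and the ring version of Theorem 1. Section 4 determines exactly how much choice Theorem 1 needs, which appears to be new.

## 2. The proof

Let $h:G\to C$ be any homomorphism. Call $S\subseteq I$ **active** if $h(G_S)\ne1$. Call $S$ **tame** if $h$ kills the kernel of some natural surjection
$$G_S\to G_{A_1}/\mathcal U_1\times\dots\times G_{A_k}/\mathcal U_k\qquad(k\ge0),$$
where the $A_j$ are disjoint subsets of $S$ and $\mathcal U_j$ is an ultrafilter on $A_j$. Otherwise call $S$ **wild**.

If $I$ is tame, then $h$ factors through finitely many ultraproducts, since $G_{A_j}/\mathcal U_j$ is the ultraproduct for the ultrafilter $\{X\subseteq I:X\cap A_j\in\mathcal U_j\}$.

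**Lemma 2.** *If $I$ is wild, there are pairwise disjoint active sets $J_0,J_1,\dots$.*

*Proof.* We make two observations.

(1) *A disjoint union of two tame sets is tame.* Indeed, $G_{S\sqcup T}=G_S\times G_T$. Take the product of the two surjections; its kernel is the product of their kernels.

(2) *A wild set $S$ is a disjoint union of two active sets.* The set $S$ is active, since otherwise it is tame with $k=0$. As $G_{X\cup Y}=G_XG_Y$, its inactive subsets form a proper ideal. If (2) fails, this ideal contains $X$ or $S\setminus X$ for every $X\subseteq S$, so the active subsets of $S$ form an ultrafilter $\mathcal U$. The kernel of $G_S\to G_S/\mathcal U$ consists of elements with inactive support, and $h$ kills these. So $S$ is tame, a contradiction.

Now cut $I$ into two active sets by (2). By (1), one of them is wild. Set the other aside as $J_0$, and repeat on the wild one to obtain $J_1,J_2,\dots$. ∎

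*Proof of Theorem 1.* Apply Lemma 2 to $h=\pi f$. For each $n$ we have
$$B=f(G_{J_n})\,f(G_{J_n^c})\,Z(B),$$
and the last two factors centralize the first. If $f(G_{J_n})$ were abelian, it would therefore be central, and $J_n$ would be inactive. So we can choose $x_n,y_n\in G_{J_n}$ with $f([x_n,y_n])\neq1$.

For $S\subseteq\omega$, let $x_S\in G$ agree with $x_n$ on $J_n$ for each $n\in S$, and be $1$ elsewhere. Define $y_S$ likewise, and put $a_S=f(x_S)$ and $b_S=f(y_S)$. The identities in (a) and (b) already hold for the $x_S$ and $y_S$, coordinate by coordinate. If $S\cap T=\{n\}$, then $[x_S,y_T]=[x_n,y_n]$, which gives (c). ∎

## 3. The companion theorems

### Almost direct factors

A subgroup $B'$ is an *almost direct factor* of $B$ if $B=B'B''$ for a subgroup $B''$ such that each of $B',B''$ is the centralizer of the other. In the next proof, De Morgan's law replaces the intersection calculation in [1, Lemma 4].

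**Theorem 3** ([1, Theorem 5]). *Under the hypotheses of Theorem 1, the subgroup lattice of $B$ has a sublattice isomorphic to $2^\omega$ consisting of almost direct factors. In particular, the chain condition on almost direct factors fails.*

*Proof.* For $S\subseteq I$, put $B_S=f(G_S)Z(B)$. Then $B_I=B$, $B_SB_T=B_{S\cup T}$, and $B_S$ centralizes $B_{S^c}$.

Suppose $uv$ centralizes $B_S$, where $u\in B_S$ and $v\in B_{S^c}$. Then $u$ centralizes both $B_S$ and $B_{S^c}$, so $u$ is central and $uv\in B_{S^c}$. Hence $C_B(B_S)=B_{S^c}$. Thus every $B_S$ is an almost direct factor, and
$$B_S\cap B_T=C_B(B_{S^c}B_{T^c})=B_{S\cap T}.$$

For $X\subseteq\omega$, put $J(X)=\bigcup_{n\in X}J_n$. The map $X\mapsto B_{J(X)}$ is a lattice homomorphism. It is injective because $B_{J(X)}$ centralizes $f(G_{J_n})$ exactly when $n\notin X$. ∎

### Rings

Let $f:G\to B$ be a surjection from a product of rings, not necessarily associative or unital. Let $Z(B)$ now denote the two-sided annihilator of $B$, and suppose $\pi f$ does not factor through finitely many ultraproducts.

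Lemma 2 applies to the additive groups, because an additive factorization of $\pi f$ through a ring surjection is a ring factorization. If $f(G_{J_n})^2=0$, then $f(G_{J_n})$ annihilates $B=f(G_{J_n})+f(G_{J_n^c})$, and $J_n$ is inactive. So there are $x_n,y_n\in G_{J_n}$ with $f(x_ny_n)\ne0$.

Gluing as before gives families $(a_S)$ and $(b_S)$, each commuting and additive on disjoint unions. Products of two elements with disjoint index sets vanish, and $a_Sb_T\ne0$ when $|S\cap T|=1$. This is [1, Theorem 37]. The proof of Theorem 3, with ideals, sums and annihilators in place of subgroups, products and centralizers, gives [1, Theorem 38].

### When the ultrafilters are principal

The following argument condenses [1, Lemmas 10 and 12].

**Lemma 4.** *Suppose $h:G\to C$ factors through finitely many ultraproducts, but not through finitely many countably complete ones. Then there are an active set $A$ and a nonprincipal ultrafilter $\mathcal V$ on $\omega$ such that every element of $h(G_A)$ lies in the image of a homomorphism $\mathbb Z^\omega/\mathcal V\to h(G_A)$.*

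*Proof.* Every active set belongs to one of the finitely many given ultrafilters, so there is no infinite disjoint family of active sets. By Lemma 2, $I$ is tame. Choose the pairs $(A_j,\mathcal U_j)$ with $k$ minimal, so that each $A_j$ is active.

For one of these pairs, say $(A,\mathcal U)$, the ultrafilter is not countably complete. Hence there is a map $r:A\to\omega$ with no fibre in $\mathcal U$. Put $\mathcal V=\{X:r^{-1}(X)\in\mathcal U\}$. For $g\in G_A$, the homomorphism
$$\mathbb Z^\omega\to h(G_A),\qquad m\mapsto h\big((g_i^{\,m_{r(i)}})_{i\in A}\big),$$
factors through $\mathbb Z^\omega/\mathcal V$ and sends $(1,1,\dots)$ to $h(g)$. ∎

**Theorem 5** ([1, Theorem 13]). *Let $f:G\to B$ be a group homomorphism such that $\pi f$ is surjective and factors through finitely many ultraproducts. Let $|I|$ be less than every uncountable measurable cardinal. Suppose that for each almost direct factor $B'\ne Z(B)$, some element of $B'/Z(B)$ lies in the image of no homomorphism $\mathbb Z^\omega/\mathcal V\to B'/Z(B)$ with $\mathcal V$ nonprincipal. Then $\pi f$ factors through the product of finitely many $G_i$.*

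*Proof.* On a set of this size, every countably complete ultrafilter is principal [8, Proposition 4.2.7]. If the conclusion failed, Lemma 4 would give a set $A$ for which $B'=B_A$ violates the hypothesis. ∎

Bergman proves the next theorem using the theory of algebraically compact groups. The familiar structure of $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, where $\mathbb Z_p$ denotes the $p$-adic integers, is enough.

**Theorem 6** ([1, Theorem 25]). *For an abelian group $B$, the following are equivalent.*

* **(i)** *Some homomorphism from a product of abelian groups to $B$ factors through finitely many ultraproducts, but not through finitely many countably complete ones.*
* **(ii)** *There is such a homomorphism which is surjective and has a countable index set.*
* **(iii)** *$B$ contains a copy of $\mathbb Q$, or of $\mathbb Z/p$ or $\mathbb Z_p$ for some prime $p$.*

As in [1], one may restate (iii) as "$B$ has a nonzero cotorsion subgroup", by [6, Theorem 2.4].

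*Proof.* Let $P=\mathbb Z^\omega/\mathcal V$ with $\mathcal V$ nonprincipal. Taking limits along $\mathcal V$ gives a homomorphism $P\to\widehat{\mathbb Z}$. It is onto, since every element of $\widehat{\mathbb Z}$ is the limit of a sequence of integers. Its kernel is $\bigcap_{n\ge1}nP$, which is divisible because $P$ is torsion-free.

(i)⇒(iii). Lemma 4 gives a nonzero homomorphism $P\to B$ for some $\mathcal V$. We may assume that $B$ is torsion-free and contains no copy of $\mathbb Q$, so that it has no nonzero divisible subgroup. We obtain a nonzero homomorphism $\psi:\widehat{\mathbb Z}\to B$.

As $\widehat{\mathbb Z}/\bigoplus_p\mathbb Z_p$ is divisible, $\psi$ is nonzero on some $\mathbb Z_p$. If $\psi$ killed $p^ku$ for a unit $u\in\mathbb Z_p$, it would kill $u$. Since $\mathbb Z_p/\mathbb Zu$ is divisible, it would then kill $\mathbb Z_p$. So $\psi$ embeds $\mathbb Z_p$.

(iii)⇒(ii). The group $P$ maps onto $\mathbb Z_p$ and $\mathbb Z/p$. Being nonzero and torsion-free, it also maps nontrivially to $\mathbb Q$. So there is a nonzero homomorphism $\varphi:\mathbb Z^\omega\to B$ that factors through $P$.

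The surjection $B\times\mathbb Z^\omega\to B$ given by $(b,m)\mapsto b+\varphi(m)$ factors through two ultraproducts. It does not factor through finitely many coordinates, because $\varphi$ is nonzero and kills all finitely supported sequences. Countably complete ultrafilters on a countable set are principal, so (ii) holds.

The implication (ii)⇒(i) is immediate. ∎

## 4. The exact amount of choice

The proof in Section 2 uses only dependent choice. A small adjustment gives the optimal result.

**Theorem 7.** *Over ZF, Theorem 1 is equivalent to the axiom of countable choice.*

*Proof.* Assume countable choice and the hypotheses of Theorem 1. For each $n$, finitely many bisections give a list of $n$ disjoint active sets. Choose one such list for each $n$. Their entries generate a countable algebra $\mathcal A$ of subsets of $I$; fix an enumeration of it.

Call $S\in\mathcal A$ *large* if, for every $n$, it contains $n$ disjoint active members of $\mathcal A$. Then $I$ is large, and every large set is a disjoint union of two active members of $\mathcal A$. One of the two parts is large, because every active subset of their union meets one of them in an active set. So we can bisect within $\mathcal A$, always taking the first suitable pair in the enumeration. This gives $J_0,J_1,\dots$. Countable choice supplies the pairs $(x_n,y_n)$, and the proof of Theorem 1 finishes as before.

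Conversely, assume Theorem 1, and let $X_0,X_1,\dots$ be nonempty sets. Let $G_n$ be the free group on
$$Y_n=X_0\times\dots\times X_n\times\{0,1\}.$$
Take $B=G=\prod_nG_n$, which is centreless, and let $f$ be the identity. Finitely many ultraproducts kill all but finitely many $G_n$, so Theorem 1 applies.

Let $D_m$ be the set of coordinates at which $a_{\{m\}}$ and $b_{\{m\}}$ do not commute. It is nonempty by (c). Suppose $n\in D_l\cap D_m$ with $l\ne m$. By (b), the nontrivial element $a_{\{l\}}(n)$ commutes with the two noncommuting elements $a_{\{m\}}(n)$ and $b_{\{m\}}(n)$. This is impossible in a free group, a fact that involves only finitely many letters and so holds in ZF. Hence the $D_m$ are disjoint, and $D=\bigcup_mD_m$ is infinite.

For $n\in D_m$, the first letter of the reduced word $a_{\{m\}}(n)$ specifies an element of $Y_n$. Given $k$, take the least $n\in D$ with $n\ge k$, and take the $X_k$-entry of the specified element. This defines a choice function for $(X_k)_{k\in\omega}$. ∎

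## References

Result numbers in [1]–[3] refer to the arXiv versions.

1. G. M. Bergman, *Homomorphisms on infinite direct products of groups, rings and monoids*, Pacific J. Math. 274 (2015), 451–495. arXiv:1406.1932.
2. G. M. Bergman, *Families of ultrafilters, and homomorphisms on infinite direct product algebras*, J. Symbolic Logic 79 (2014), 223–239. arXiv:1301.6383.
3. G. M. Bergman and N. Nahlus, *Homomorphisms on infinite direct product algebras, especially Lie algebras*, J. Algebra 333 (2011), 67–104. arXiv:0910.5181.
4. G. R. Conner, S. M. Corson and C. Kent, *Homomorphisms from topological groups to inverse limits*, arXiv:2607.01411.
5. S. M. Corson, *On homomorphic images of ultraproducts*, arXiv:2503.09228.
6. M. Dugas and R. Göbel, *Every cotorsion-free ring is an endomorphism ring*, Proc. London Math. Soc. (3) 45 (1982), 319–336.
7. N. Nahlus and Y. Yang, *Projective limits and ultraproducts of nonabelian finite groups*, arXiv:2107.09900.
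8. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
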